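\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{introshape}{Theorem~\ref{thm:shape}}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{defn}[lem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rep}{rep}
\newcommand{\D}{\mathbf D}
\newcommand{\Dfd}{\mathbf D^{\mathrm{fd}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{Strict wildness and Auslander-Reiten components\\ for simply connected differential graded algebras}
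\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a simply connected differential graded algebra with finite dimensional cohomology over any field. For Gorenstein $A$, Schmidt showed that the Auslander-Reiten quiver of the compact derived category has infinitely many components if $\dim\Ho^*A\geq3$, and he found continuous families of components if some $\Ho^eA$ has dimension at least two. We show that $\dim\Ho^*A\geq3$ alone suffices for a much stronger conclusion. The finite dimensional modules over any finitely generated algebra embed fully faithfully into the compact derived category, in such a way that non-isomorphic indecomposable modules go to different components. No Gorenstein hypothesis is needed. This determines the number of components in all cases and disproves a conjecture of Schmidt. We also show that every component is a full subquiver of $\mathbb ZA_\infty$, whether or not Auslander-Reiten triangles exist.
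\end{abstract}

\section{Introduction: Background and main results}

\subsection{Motivation}
Let $k$ be a field. A positively graded differential graded (dg) $k$-algebra $A$ is \emph{simply connected of finite type} if $\Ho^0A=k$, $\Ho^1A=0$ and $\dim\Ho^*A<\infty$. The standard example is the singular cochain algebra of a simply connected finite CW-complex. The compact objects of the derived category form a Krull-Remak-Schmidt category $\D^c(A)$. So one can ask how hard it is to classify its indecomposable objects, and how they are arranged in the Auslander-Reiten quiver.

The most complicated behaviour possible is \emph{strict wildness}. This means that for every finitely generated $k$-algebra $\Lambda$, the category $\md\Lambda$ of finite dimensional $\Lambda$-modules is equivalent to a full subcategory. We shall see that $\D^c(A)$ is strictly wild unless $A$ has the cohomology of a point or a sphere.

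\subsection{Earlier results}
Put $d=\sup\Ho^*A$. J\o rgensen \cite{J1,J2} proved that $\D^c(A)$ has Auslander-Reiten triangles exactly when $A$ is \emph{Gorenstein}, that is, when $\Ho^*A$ satisfies Poincar\'e duality. If moreover $d>0$, all components of the Auslander-Reiten quiver have the form $\mathbb ZA_\infty$, and for the $d$-sphere there are $d-1$ of them. Schmidt \cite{S} removed a restriction on the characteristic from this work. His main theorem \cite[Theorem~4.1]{S} says the following for Gorenstein $A$.
\begin{enumerate}
\item There are finitely many components if and only if $\dim\Ho^*A=2$.
\item If $\dim\Ho^eA\geq2$ for some $e$, then for each $n$ there is a family of distinct components parametrised by $\mathbb P^1(k)^n$.
\end{enumerate}
For the remaining Gorenstein algebras he expected families with arbitrarily many parameters when $\dim\Ho^*A>3$. For $\dim\Ho^*A=3$ he conjectured that there are only countably many components \cite[Section~6.1 and Conjecture~6.1]{S}. The survey \cite{J3} reviews these results and lists open problems.

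Some special classes of algebras have been treated elsewhere. The ungraded algebras $k[x]/(x^n)$ with $n\geq3$ are derived wild \cite{BDF}, and Bonfert \cite[Introduction]{B} points out that their dg versions are wild too. For graded algebras with radical square zero, Yang \cite{Y} describes Auslander-Reiten components using the theory of infinite quivers in \cite{BLP}. Wings and half-infinite parts of $\mathbb ZA_\infty$ appear there. For perfect complexes over self-injective algebras see \cite{HKR}.

\subsection{Organisation of the paper and the main results}
Section~2 collects facts about minimal modules. For a non-zero compact object $X$, we write $\bt X$ and $\tp X$ for the least and the greatest degree of a generator of its minimal semi-free resolution.

In Section~3 we show that these two numbers are coordinates on each component. This extends J\o rgensen's structure theorem to algebras that are not Gorenstein.

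\begin{introshape}
Let $A$ be simply connected of finite type with $\dim\Ho^*A\geq2$. Two indecomposable compact objects that lie in the same component and have the same values of $\bt$ and $\tp$ are isomorphic. Every component is isomorphic to a full subquiver of $\mathbb ZA_\infty$.
\end{introshape}

Section~4 contains the main result.

\begin{intromain}
Let $A$ be simply connected of finite type with $\dim\Ho^*A\geq3$.
\begin{enumerate}
\item For every finitely generated $k$-algebra $\Lambda$ there is a fully faithful $k$-linear functor $F\colon\md\Lambda\to\D^c(A)$ that sends non-isomorphic indecomposable modules to different Auslander-Reiten components.
\item For every $N$ there is a family of pairwise orthogonal bricks, parametrised by $\mathbb P^N(k)$, whose members lie in different components.
\item The Auslander-Reiten quiver has exactly $\max(|k|,\aleph_0)$ components.
\end{enumerate}
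\end{intromain}

For $\dim\Ho^*A=1$ there are $\aleph_0$ components, and for $\dim\Ho^*A=2$, which forces Poincar\'e duality, there are $d-1$ \cite[Theorem~4.1 and its proof]{S}. So the number of components is now known for every $A$. Since $\mathbb P^1(k)^n$ embeds in a projective space, both parts of Schmidt's theorem hold without the Gorenstein hypothesis, and the hypothesis of the second part can be weakened to $\dim\Ho^*A\geq3$. His expectation for $\dim\Ho^*A>3$ is thus correct. His conjecture is false, and Example~\ref{exm:CP2} gives an explicit counterexample. Part (1) also shows that every finite dimensional algebra is the endomorphism algebra of a compact object.

Section~5 shows that none of the remaining hypotheses can be dropped from part (1), and lists some questions.

\subsection{Notation and terminology}
Modules are right modules, differentials are written $\partial$ and have degree one, and $D=\Hom_k(-,k)$. The symbol $\Hom$ without subscript refers to the derived category $\D(A)$, and $\mathcal Hom_A$ is the total Hom complex. The objects with finite dimensional total cohomology form the subcategory $\Dfd(A)$. We put $M\sh j=\Sigma^{-j}M$, so that $\Hom(A\sh j,N)=\Ho^jN$.

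A \emph{brick} is an object with endomorphism ring $k$. Two objects are \emph{orthogonal} if there are no non-zero morphisms between them in either direction. The vertices of the \emph{Auslander-Reiten quiver} are the isomorphism classes of indecomposable objects of $\D^c(A)$. There is one arrow $X\to Y$ whenever some morphism $X\to Y$ is irreducible in $\D^c(A)$. This definition does not require Auslander-Reiten triangles.

\section{Preliminaries}

From now on $A$ is simply connected of finite type and $\dim\Ho^*A\geq2$. By \cite[Section~3.1]{S} we may assume that $A$ is finite dimensional and
\[
A=k\oplus A^2\oplus\dots\oplus A^d,\qquad d=\sup\Ho^*A\geq2 .
\]
We put $\m=A^{\geq2}$ and $b=d-1$, and we fix an element $z\in A^d$ with non-zero cohomology class. Note that $z\m=0=\m z$.

\subsection{Minimal modules}
We call a dg module $M$ \emph{minimal} if $\partial M\subseteq M\m$ and the underlying graded module is free on a set of generators that is bounded below and finite in each degree. Put $V(M)=M/M\m$. The differential of a generator of degree $j$ involves only generators of degree less than $j$. Hence the generators of degree at most $n$ span a dg submodule $M_{\leq n}$, and $M$ is semi-free. Morphisms in $\D(A)$ starting at $M$ are therefore homotopy classes of chain maps. A morphism $f$ between minimal modules induces a well-defined graded map $V(f)$.

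Every object of $\Dfd(A)$ is isomorphic to a minimal module, and it is compact if and only if that module has finitely many generators \cite[Lemmas~3.3 and~3.9]{S}. For a minimal module $M\neq0$ we put $\bt M=\inf V(M)$ and $\tp M=\sup V(M)$.

\begin{lem}\label{lem:min}
Let $M\neq0$ be minimal, with $m=\bt M$ and $n=\tp M$.
\begin{enumerate}
\item We have $\inf\Ho^*M=m$ and $\Ho^mM=V^m(M)$.
\item If $M$ is compact, then $M^j=0$ for $j>n+d$, and $\Ho^{n+d}M=V^n(M)\otimes\Ho^dA$.
\item If $\Ho^jN=0$ whenever $V^j(M)\neq0$, then $\Hom(M,N)=0$.
\item If $\dim V^m(M)=1$, and $\Ho^jM=0$ for all $j>m$ with $V^j(M)\neq0$, then $M$ is a brick.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The generators of degree $m$ are cocycles, and all boundaries lie in $M\m$.

(2) We have $M^{n+d}=V^n(M)\otimes A^d$. If $v$ is a generator and $vc$ has degree $n+d-1$, then $c\in A^{\geq d-1}$, so $(\partial v)c=0$. Thus the boundaries in degree $n+d$ are $V^n(M)\otimes\partial A^{d-1}$.

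(3) Given a chain map $f$, define a null-homotopy $h$ on the generators by induction on their degree. For a generator $v$, the element $f(v)-h(\partial v)$ is a cocycle, hence a boundary.

(4) By (3) we have $\Hom(M/M_{\leq m},M)=0$. So $\End(M)$ embeds in $\Hom(A\sh m,M)=k$.
\end{proof}

The functor $M\mapsto M^*=\mathcal Hom_A(M,A)$ is a duality between $\D^c(A)$ and $\D^c(A^\op)$. It preserves minimality, with $\bt M^*=-\tp M$ and $\tp M^*=-\bt M$. An argument ``by duality'' means that we apply a statement to $A^\op$ and use this functor.

\subsection{The module $DA$ and Auslander-Reiten triangles}
The next lemma is part of \cite[Theorem~2.7]{J3}, in a one-sided form.

\begin{lem}\label{lem:PD}
If the right module $DA$ is compact, then $A$ is Gorenstein: $\dim\Ho^dA=1$, and the multiplication $\Ho^iA\times\Ho^{d-i}A\to\Ho^dA$ is a perfect pairing for all $i$.
\end{lem}
\begin{proof}
The cohomology of $DA$ ranges from degree $-d$ to degree $0$. By Lemma~\ref{lem:min}, all generators of its minimal resolution have degree $-d$. Comparing dimensions, there is exactly one. So there is $\varphi\in D\Ho^dA$ for which $c\mapsto\varphi(c\cdot-)$ is a bijection $\Ho^*A\to D\Ho^*A$.
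\end{proof}

We use the following results from \cite[Propositions~2.4 and~3.1]{J3}, which hold without a Gorenstein hypothesis. The category $\Dfd(A)$ is Hom-finite and Krull-Remak-Schmidt. For each indecomposable compact $Y$ there is an Auslander-Reiten triangle in $\Dfd(A)$
\begin{equation}\label{eq:AR}
\tau Y\longrightarrow E(Y)\overset{g}{\longrightarrow}Y\longrightarrow\Sigma\tau Y,
\qquad \tau Y=\Sigma^{-1}(Y\otimes^L_ADA).
\end{equation}
The objects $\tau Y$ and $E(Y)$ need not be compact. Since $\Ho^j(Y\otimes_A^LDA)\cong D\Ho^{-j}(Y^*)$, Lemma~\ref{lem:min} gives
\begin{equation}\label{eq:tau}
\inf\Ho^*\tau Y=\bt Y-b,\qquad\sup\Ho^*\tau Y=\tp Y+1 .
\end{equation}
In particular, $\tp\tau Y=\tp Y-b$ if $\tau Y$ is compact.

We also use the standard properties of such triangles; see \cite[Section~I.4]{H}. The object $\tau Y$ is indecomposable. For an indecomposable summand $G$ of $E(Y)$, the components $\tau Y\to G$ and $G\to Y$ are irreducible in $\Dfd(A)$. Conversely, the source of an irreducible morphism to $Y$ in $\Dfd(A)$ is a summand of $E(Y)$. For any non-zero summand $G$ of $E(Y)$, the restriction $g_G\colon G\to Y$ is not a split monomorphism, and it has the following property.
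\begin{itemize}
\item[(I)] If $g_G=he$ in $\Dfd(A)$ and $h$ is not a split epimorphism, then $e$ is a split monomorphism.
\end{itemize}
Indeed, write $h=gh'$. The endomorphism $\theta$ of $E(Y)$ that is $h'e$ on $G$ and the inclusion on a complement satisfies $g\theta=g$. It is invertible because $g$ is right minimal.

\section{The shape of the Auslander-Reiten components}

\begin{thm}\label{thm:shape}
Let $A$ be simply connected of finite type with $\dim\Ho^*A\geq2$. Two indecomposable compact objects that lie in the same component and have the same values of $\bt$ and $\tp$ are isomorphic. Every component is isomorphic to a full subquiver of $\mathbb ZA_\infty$.
\end{thm}

The usual approach by additive functions needs $\tau$ to preserve compactness. We analyse the middle term of \eqref{eq:AR} directly instead.

\subsection{The middle term}
Fix an indecomposable compact minimal module $Y$, and put $m=\bt Y$, $n=\tp Y$ and $E=E(Y)$.

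\begin{lem}\label{lem:arrow}
Let $X$ be indecomposable and compact. There is an arrow $X\to Y$ if and only if $X$ is a summand of $E$. If $X$ is a summand of $E$ and $\tau Y$ is compact, there is also an arrow $\tau Y\to X$.
\end{lem}
\begin{proof}
A morphism between compact objects that is irreducible in $\Dfd(A)$ is irreducible in $\D^c(A)$. So it remains to show that $X$ is a summand of $E$ if $f\colon X\to Y$ is irreducible in $\D^c(A)$.

Take $X$ and $E$ minimal and write $f=ge$. For $N=\tp X+d$, the map $e$ lands in the compact module $E_{\leq N}$. The restriction of $g$ to $E_{\leq N}$ is not a split epimorphism, so $e\colon X\to E_{\leq N}$ has a retraction. This retraction extends to $E$, because $\Hom(E/E_{\leq N},\Sigma X)=0$ by Lemma~\ref{lem:min}.
\end{proof}

In the first part of the next lemma we factor a map through a module glued from its source and its target. This device is familiar from the study of irreducible maps of complexes \cite{GM}.

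\begin{lem}\label{lem:summand}
Let $G$ be a non-zero summand of $E$, taken to be minimal.
\begin{enumerate}
\item If $V^n(g_G)$ is not surjective, then $V^j(g_G)$ is injective for all $j\leq n$.
\item If $\Ho^{m-b}G=0$, then $V^m(g_G)$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
Represent $g_G$ by a chain map.

(1) Let $Y'\subsetneq Y$ be the submodule generated by $Y_{\leq n-1}$ and $g_G(G^n)$. It is a minimal dg module containing $g_G(G_{\leq n})$. Let $P$ be the pushout of $Y'\leftarrow G_{\leq n}\hookrightarrow G$. Then $P$ is minimal, its generators are those of $Y'$ together with those of $G$ in degrees above $n$, and $P\in\Dfd(A)$ because $P/Y'\cong G/G_{\leq n}$.

The map $g_G$ factors as $G\to P\to Y$. The second map is not surjective on $V^n$, so it is not a split epimorphism. By (I), the map $V(G)\to V(P)$ is injective. For $j\leq n$ we have $V^j(P)=V^j(Y')\subseteq V^j(Y)$, and the claim follows.

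(2) Suppose that a non-zero linear form $\varphi$ on $V^m(Y)$ vanishes on the image of $V^m(g_G)$. Let $\xi$ be the composite
\[
Y\overset{\varphi}{\longrightarrow}(A/\m)\sh m\overset{z}{\longrightarrow}A\sh{m-d}.
\]
It is non-zero on $\Ho^m$, and $\xi g_G=0$. Complete it to a triangle
\[
A\sh{m-b}\longrightarrow Y''\overset{h}{\longrightarrow}Y\overset{\xi}{\longrightarrow}A\sh{m-d}.
\]
Then $g_G=he$ for some $e$, and $h$ is not a split epimorphism. By (I), $e$ has a retraction $\rho$. Since $\Hom(A\sh{m-b},G)=0$, we can write $\rho=\rho'h$. Then $\rho'g_G=\id_G$, a contradiction.
\end{proof}

\begin{prop}\label{prop:middle}
There is a decomposition $E(Y)=E_1(Y)\oplus E_2(Y)$ with the following properties.
\begin{enumerate}
\item $E_1(Y)$ is indecomposable, with $\inf\Ho^*E_1(Y)=m-b$ and $\sup\Ho^*E_1(Y)=n+d$.
\item $E_2(Y)$ is zero or indecomposable. If it is non-zero, then $m<n$, $\inf\Ho^*E_2(Y)=m$ and $\sup\Ho^*E_2(Y)<n+d$.
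\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:tau} and the long exact sequence, $\inf\Ho^*E=m-b$, and $\Ho^j(g)$ is bijective for $j\geq n+d$. Observe that if $V^n(g_G)$ is surjective for a summand $G$, then so is $\Ho^{n+d}(g_G)$. This follows from Lemma~\ref{lem:min}(2), since $vc$ is a cocycle for every $v\in G^n$ and $c\in A^d$.

Choose an indecomposable summand $E_1$ with $\Ho^{m-b}E_1\neq0$, and a complement $E_2$. The module $E_1$ has a generator in degree $m-b<m$, so $V^{m-b}(g_{E_1})$ is not injective. By Lemma~\ref{lem:summand}(1), $V^n(g_{E_1})$ is surjective, and hence so is $\Ho^{n+d}(g_{E_1})$. This proves (1), and it also shows that $\Ho^jE_2=0$ for $j\geq n+d$.

Suppose that $E_2\neq0$. By the observation, $V^n(g_{E_2})$ is not surjective, so $V^j(g_{E_2})$ is injective for $j\leq n$. In particular $\bt E_2\geq m$. By Lemma~\ref{lem:summand}(2), each indecomposable summand of $E_2$ maps onto $V^m(Y)\neq0$. As $V^m(g_{E_2})$ is injective, there is only one such summand, and $\bt E_2=m$. Finally $m\neq n$, because $V^m(g_{E_2})$ is surjective and $V^n(g_{E_2})$ is not.
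\end{proof}

\subsection{Coordinates on a component}
Let $X\to Y$ be an arrow. By Lemma~\ref{lem:arrow} and Proposition~\ref{prop:middle} there are two possibilities:
\begin{itemize}
\item $X\cong E_1(Y)$, $\tp X=\tp Y$ and $\bt X=\bt Y-b$. We then write $X=lY$.
\item $X\cong E_2(Y)$, $\bt X=\bt Y$ and $\tp X<\tp Y$. We then write $Y=uX$.
\end{itemize}
Duality interchanges the two kinds of arrows. Hence $\tp uX=\tp X+b$, and a vertex has at most one incoming and at most one outgoing arrow of each kind. So $u$ and $l$ are partially defined injective maps on the set of vertices. The map $u$ raises $\tp$ by $b$, and $l$ lowers $\bt$ by $b$.

\begin{lem}\label{lem:square}
Let $X$ be a vertex.
\begin{enumerate}
\item If $uX$ and $lX$ exist, then $ulX$ and $luX$ exist and are equal.
\item If $luX$ exists, then so does $lX$. If $ulX$ exists, then so does $uX$.
\end{enumerate}
In particular, $ul=lu$ as partially defined maps.
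\end{lem}
\begin{proof}
(1) Put $Y=uX$. Since $X$ is a summand of $E(Y)$, there is an irreducible morphism $\tau Y\to X$ in $\Dfd(A)$. So $\tau Y$ is a summand of $E(X)$. By \eqref{eq:tau} we have $\inf\Ho^*\tau Y=\bt X-b$, whence $\tau Y\cong E_1(X)\cong lX$. Thus $\tau Y$ and $E(Y)$ are compact, and $lY=E_1(Y)$ exists. Lemma~\ref{lem:arrow} gives an arrow $\tau Y\to lY$. Its ends have the same value of $\bt$, so $lY=u(\tau Y)=ulX$.

(2) Put $Y=uX$ and suppose that $lY$ exists. Then $E(Y)\cong lY\oplus X$ is compact, and so is $\tau Y$. There is an arrow $\tau Y\to X$, and $\tp\tau Y=\tp Y-b=\tp X$. Hence $\tau Y=lX$. The second assertion follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Write $X\sim X'$ if there are monomials $w,w'$ in $u$ and $l$ such that $wX$ and $w'X'$ exist and are equal. If $u^iX$ and $l^jX$ exist, then $u^il^jX$ exists, by Lemma~\ref{lem:square}(1) and induction on $i+j$. Therefore, if two monomials are defined at a vertex, so is their least common multiple. It follows that $\sim$ is transitive. The ends of an arrow are related by $\sim$, and hence so are any two vertices of a component.

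Suppose that $wX=w'X'$. If $X$ and $X'$ have the same values of $\bt$ and $\tp$, then $w=w'$, and $X=X'$ by injectivity. This is the first assertion. If $\bt X'=\bt X$ and $\tp X'=\tp X+b$, then $w=w'u$, and so $X'=uX$. Similarly, if $\bt X'=\bt X-b$ and $\tp X'=\tp X$, then $X'=lX$.

Let $X_0$ be a vertex of the component. We have shown that $(\bt,\tp)$ identifies the component with a full subquiver of the quiver with vertices
\[
\{(m,n)\mid m\leq n,\ m\equiv\bt X_0,\ n\equiv\tp X_0\pmod b\}
\]
and arrows $(m,n)\to(m+b,n)$ and $(m,n)\to(m,n+b)$. This quiver is $\mathbb ZA_\infty$.
\end{proof}

\begin{rem}
If $A$ is not Gorenstein, then proper subquivers do occur. We have $E_2(A)=0$ by Proposition~\ref{prop:middle}, and $E_1(A)$ is not compact by Lemma~\ref{lem:PD}. So no arrow ends at $A$. By duality no arrow starts there, and $A$ is an isolated vertex.
\end{rem}

\section{Strict wildness and the number of components}

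\begin{thm}\label{thm:main}
Let $A$ be simply connected of finite type with $\dim\Ho^*A\geq3$.
\begin{enumerate}
\item For every finitely generated $k$-algebra $\Lambda$ there is a fully faithful $k$-linear functor $F\colon\md\Lambda\to\D^c(A)$ that sends non-isomorphic indecomposable modules to different Auslander-Reiten components.
\item For every $N$ there is a family of pairwise orthogonal bricks, parametrised by $\mathbb P^N(k)$, whose members lie in different components.
\item The Auslander-Reiten quiver has exactly $\max(|k|,\aleph_0)$ components.
\end{enumerate}
\end{thm}

The plan is to find finitely many orthogonal bricks whose extensions contain a wild quiver. If $A$ is Gorenstein we use five explicit modules. If it is not, we use truncated resolutions of shifts of $DA$.

\subsection{Preparations for the proof}

\subsubsection{Quivers of bricks}
The idea of treating orthogonal bricks as simple objects goes back to Ringel \cite{R}. We need the following dg version. Let $Q$ be a finite quiver without multiple arrows, with an integer-valued function $h$ on the vertices such that $h(i)=h(j)+1$ for every arrow $i\to j$.

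\begin{defn}
A \emph{realisation} of $Q$ consists of pairwise orthogonal compact minimal bricks $B_i$, one for each vertex, and of a cocycle $\xi_\alpha\in\mathcal Hom_A(B_i,B_j)$ of degree one for each arrow $\alpha\colon i\to j$. We require that $\xi_\alpha$ is not a boundary, that its image lies in $B_j\m$, and that $\xi_\beta\xi_\alpha=0$ for composable arrows.
\end{defn}

Given a realisation and a finite dimensional representation $W$ of $Q$, put
\[
\Phi W=\Bigl(\bigoplus_iW_i\otimes B_i,\ \partial+\sum_\alpha W_\alpha\otimes\xi_\alpha\Bigr).
\]
This is a compact minimal dg module. For a morphism $f$ of representations put $\Phi f=\bigoplus f_i\otimes\id$.

\begin{lem}\label{lem:Phi}
The functor $\Phi\colon\rep Q\to\D^c(A)$ is fully faithful.
\end{lem}
\begin{proof}
It is faithful because $V(\Phi f)=\bigoplus f_i\otimes\id_{V(B_i)}$.

For fullness, write $\mathcal Hom_A(\Phi W,\Phi W')=\bigoplus_sC_s$, where
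\[
C_s=\bigoplus_{h(i)-h(j)=s}\Hom_k(W_i,W'_j)\otimes\mathcal Hom_A(B_i,B_j).
\]
The differential is $\delta_0+\delta_1$. Here $\delta_0$ comes from the differentials of the $B_i$ and preserves $s$, while $\delta_1$ comes from the $\xi_\alpha$ and raises $s$ by one. By orthogonality, $\Ho^0(C_s,\delta_0)=0$ for $s\neq0$, and $\Ho^0(C_0,\delta_0)=\bigoplus_i\Hom_k(W_i,W_i')\otimes\id$.

Let $\varphi=\sum\varphi_s$ be a cocycle of degree zero, and let $s$ be least with $\varphi_s\neq0$. Then $\delta_0\varphi_s=0$. If $s\neq0$, we can subtract a boundary so that only components with larger index remain. If $s=0$, we can in the same way arrange that $\varphi_0=\sum f_i\otimes\id$. The equation $\delta_1\varphi_0=-\delta_0\varphi_1$ then shows that
\[
(W'_\alpha f_i-f_jW_\alpha)\otimes\xi_\alpha
\]
is a $\delta_0$-boundary for each arrow $\alpha\colon i\to j$. So $f$ is a morphism of representations, and $\varphi-\Phi f$ has only components with positive index. Since only finitely many $s$ occur, repeating these steps shows that $\varphi$ is homotopic to a map in the image of $\Phi$.
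\end{proof}

\subsubsection{Two wild quivers}
Let $Q'$ be the quiver with vertices $1,\dots,5$ and arrows
\[
3\to1,\qquad3\to2,\qquad4\to1,\qquad4\to2,\qquad5\to4 .
\]
Let $Q_t$ be the star with one source and $t$ sinks, with one arrow to each sink. Both admit a function $h$. Their strict wildness is classical, and we include the argument because we need the form of the embedding.

\begin{lem}\label{lem:quiver}
Let $\Lambda$ be generated by $s_1,\dots,s_r$ with $r\geq1$, and let $Q$ be $Q'$ or $Q_{r+3}$. There is a fully faithful functor $\md\Lambda\to\rep Q$, $M\mapsto W$, with $W_i=M^{c_i}$ for fixed integers $c_i\geq1$.
\end{lem}
\begin{proof}
For $Q_{r+3}$, put $M^2$ at the source and $M$ at the sinks. Let the arrows send $(v,w)$ to $v$, to $w$, to $v-w$, and to $w-vs_i$ for $1\leq i\leq r$. These maps are surjective, so a morphism is the same as a linear map at the source that respects their kernels. The first three kernels force it to have the form $f\oplus f$. The other kernels say that $f$ commutes with the $s_i$.

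For $Q'$, put $M^r$ at the vertices $1,\dots,4$ and $M$ at the vertex $5$. Let $5\to4$ be the inclusion of the first summand. Let $4\to2$ be the map
\[
(v_1,\dots,v_r)\mapsto(0,v_1,\dots,v_{r-1})+(v_rs_1,\dots,v_rs_r),
\]
and let the other three arrows be identities. A morphism is a linear map $M^r\to M'^r$ that respects the first summand and commutes with the displayed map. If $f$ is its restriction to the first summand, it must equal $f\oplus\dots\oplus f$, and $f$ must commute with the $s_i$.
\end{proof}

\subsection{The Gorenstein case}
Suppose that $A$ is Gorenstein and $\dim\Ho^*A\geq3$. Let $p$ be the least positive integer with $\Ho^pA\neq0$, and put $a=p-1$. Then $p<d$, and Poincar\'e duality gives $d-p\geq p$ and $\Ho^{d-1}A=0$. Thus
\[
\Ho^aA=0=\Ho^bA,\qquad a\geq1,\qquad b\geq2a+1\geq3 .
\]

A \emph{word} is a non-empty sequence $(c_1,\dots,c_r)$ in which each letter is either $z$ or a cocycle of degree $p$ with non-zero class, and in which no two adjacent letters have degree $p$. Then $c_ic_{i+1}=0$. So there is a minimal module $S(c_1,\dots,c_r)$ with generators $e_0,\dots,e_r$, where $e_0$ has degree zero and
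\[
\partial e_0=0,\qquad\partial e_i=e_{i-1}c_i .
\]
The degree of $e_i$ exceeds that of $e_{i-1}$ by $a$ or by $b$. We call the shifts of these modules \emph{strings}. They are instances of the iterated cones in \cite[Section~4.1]{S}. The dual of a string is a string over $A^\op$ for the reversed word, since signs can be absorbed into the generators.

\begin{lem}\label{lem:string}
Let $x$ be a cocycle of degree $p$ with non-zero class.
\begin{enumerate}
\item $\Ho^aS(x)=0=\Ho^{a+b}S(x)$. If $\dim\Ho^pA=1$, then also $\Ho^bS(x)=0$.
\item Every string $S$ satisfies $\Ho^{\tp S+b}S=0$ and $\Hom(S,A\sh{\bt S-b})=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We use the exact sequence
\[
\Ho^{j-p}A\overset{x}{\longrightarrow}\Ho^jA\longrightarrow\Ho^jS(x)\longrightarrow\Ho^{j-a}A\overset{x}{\longrightarrow}\Ho^{j+1}A .
\]
For $j=a$, the second term is zero and the last map is injective. For $j=b$, the second term is zero, and the last map $\Ho^{d-p}A\to\Ho^dA$ is injective if $\dim\Ho^pA=1$, by Poincar\'e duality. For $j=a+b=d+p-2$, the fourth term is zero. In this case the second term is zero if $p>2$, and the first map is surjective if $p=2$, again by Poincar\'e duality.

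(2) Put $n=\tp S$. If the last letter is $z$, then $S$ has the quotient $A\sh n$. If the last letter is a cocycle $y$ of degree $p$, then $S$ has the quotient $S(y)\sh{n-a}$. In both cases the quotient has no cohomology in degree $n+b$. The kernel is generated in degrees at most $n-b$, so it vanishes in degrees above $n+1$. This proves the first equation, and the second follows by duality.
\end{proof}

We now choose two words $w_1,w_2$.
\begin{itemize}
\item If $\dim\Ho^pA\geq2$, take $w_i=(x_i)$, where the classes of $x_1,x_2$ in $\Ho^pA$ are linearly independent.
\item If $\dim\Ho^pA=1$, take $w_1=(x)$ and $w_2=(x,z)$, where the class of $x$ spans $\Ho^pA$.
\end{itemize}
Write $(w_i,z)$ for the word obtained by appending $z$.

\begin{lem}\label{lem:pair}
The strings $S(w_1)$ and $S(w_2)$, shifted to have the same value of $\tp$, are orthogonal bricks. The same holds for $S(w_1,z)$ and $S(w_2,z)$.
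\end{lem}
\begin{proof}
Suppose first that $\dim\Ho^pA\geq2$. Since $\Ho^aS(x_j)=0$, a morphism $S(x_i)\to S(x_j)$ is determined by the image $\lambda e_0$ of $e_0$. The element $\lambda e_0x_i$ must be a boundary in $S(x_j)$, which means that the class of $\lambda x_i$ is a multiple of the class of $x_j$. For $i\neq j$ this forces $\lambda=0$.

Now let $\dim\Ho^pA=1$. The module $P=S(x)\sh b$ has generators in degrees $b$ and $a+b$. The module $P'=S(x,z)$ has generators in degrees $0$, $a$ and $a+b$. Consider the sequence
\[
0\to S(x)\to P'\to A\sh{a+b}\to0 .
\]
Its connecting map sends the generator to the class of $e_1z$, which is non-zero by Lemma~\ref{lem:min}(2). So $\Ho^jP'\cong\Ho^jS(x)$ for $j\leq a+b$. By Lemma~\ref{lem:string}(1),
\[
\Ho^aP'=\Ho^bP'=\Ho^{a+b}P'=0,\qquad\Ho^0P=\Ho^aP=\Ho^{a+b}P=0 .
\]
Parts (3) and (4) of Lemma~\ref{lem:min} now show that $P$ and $P'$ are orthogonal bricks.

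For the last assertion, let $P_i$ be the shift of $S(w_i)$ with $\tp P_i=0$. Let $P_i^+$ be the shift of $S(w_i,z)$ that contains $P_i$, so that $P_i^+/P_i=A\sh b$. We have $\Ho^bP_j=0$ by Lemma~\ref{lem:string}(2), and the connecting map $\Ho^b(A\sh b)\to\Ho^dP_j$ is injective. Hence $\Ho^bP_j^+=0$, and restriction gives an injection
\[
\Hom(P_i^+,P_j^+)\hookrightarrow\Hom(P_i,P_j^+)\cong\Hom(P_i,P_j).
\]
The isomorphism holds because $P_i$ has no generators of positive degree.
\end{proof}

\begin{prop}\label{prop:gor}
If $A$ is Gorenstein and $\dim\Ho^*A\geq3$, then $Q'$ has a realisation.
\end{prop}
\begin{proof}
Let $X_i$ be the shift of $S(w_i,z)$ with $\tp X_i=0$. Let $Y_i$ be the string for the reverse of $w_i$, shifted so that $\bt Y_i=b$. Put $n=\tp Y_2$ and $Z=A\sh{n+b}$. Note that $n>b$, and that $\tp Y_1$ is $n$ or $n-b$. We place $X_1,X_2,Y_1,Y_2,Z$ at the vertices $1,\dots,5$.

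By Lemma~\ref{lem:pair}, $X_1$ and $X_2$ are orthogonal bricks. So are $Y_1$ and $Y_2$, by duality. The object $Z$ is a brick. The remaining Hom spaces vanish for the following reasons.
\begin{itemize}
\item For $\Hom(X_i,Y_j)$, $\Hom(X_i,Z)$ and $\Hom(Y_j,Z)$, the source is generated in degrees below the least degree of the target.
\item The module $X_i$ is an iterated extension of modules $A\sh c$ with $c=0$ or $c\leq-b$. We have $\Hom(Y_j,A)=0$ by Lemma~\ref{lem:string}(2). For $c\leq-b$, the module $A\sh c$ vanishes in degrees above $1$, so $\Hom(Y_j,A\sh c)=0$. Hence $\Hom(Y_j,X_i)=0$.
\item We have $\Hom(Z,X_i)=\Ho^{n+b}X_i=0$, since $n+b>d$.
\item We have $\Hom(Z,Y_j)=\Ho^{n+b}Y_j=0$. If $\tp Y_j=n$, this is Lemma~\ref{lem:string}(2). Otherwise $Y_j$ vanishes in degrees above $n+1$.
\end{itemize}

For each arrow $\alpha$, with modules $B$ and $B'$ at its source and target, we have $\bt B=\tp B'+b$. Let $\xi_\alpha$ send the lowest generator of $B$ to $tz$, where $t$ is the highest generator of $B'$, and send all other generators to zero. This map has degree one. Since $z\m=0=\m z$, it is a cocycle, and composites of two such maps vanish. It is not a boundary, because the lowest generator is a cocycle and $tz$ has non-zero class by Lemma~\ref{lem:min}(2).
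\end{proof}

\subsection{The non-Gorenstein case}

\begin{prop}\label{prop:nongor}
If the right module $DA$ is not compact, then $Q_t$ has a realisation for every $t\geq1$.
\end{prop}
\begin{proof}
Let $R$ be a minimal resolution of $DA$. It has infinitely many generators, $\bt R=-d$, and $\Ho^jR=0$ for $j>0$. By $k$-duality, $\Hom(R,\Sigma^jR)\cong\Ho^jA$. In particular, $R$ is a brick.

We claim that for every $c\geq-d$ the module $R$ has a generator in one of the degrees $c+1,\dots,c+b$. If not, each generator of degree above $c$ has degree at least $c+d$. Its differential then has no component in $R_{\leq c}$, which vanishes above degree $c+d$. So $R$ is the direct sum of $R_{\leq c}$ and the submodule spanned by the other generators. Both are non-zero minimal modules, and this contradicts $\End(R)=k$.

For $i\geq1$ put $R_i=R\sh{-i(d+1)}$. These are pairwise orthogonal bricks, and their cohomology lies in negative degrees. By the claim, each $R_i$ has a generator in one of the degrees $1,\dots,b$. So there are an integer $n\geq1$ and a set $I$ of $t$ indices such that $V^n(R_i)\neq0$ for all $i\in I$. For $i\in I$ put
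\[
X_i=(R_i)_{\leq n-1},\qquad\overline R_i=R_i/X_i .
\]
Then $X_i$ is compact, and $\overline R_i$ is minimal with $\bt\overline R_i=n$. By Lemma~\ref{lem:min}(3), the spaces
\[
\Hom(X_i,\Sigma^{-1}\overline R_j),\quad\Hom(X_i,\overline R_j),\quad\Hom(\overline R_i,R_j),\quad\Hom(\overline R_i,\Sigma R_j)
\]
are zero. Therefore
\[
\Hom(X_i,X_j)\cong\Hom(X_i,R_j)\cong\Hom(R_i,R_j),
\]
and the $X_i$ are pairwise orthogonal bricks.

Since $\Ho^{n-1}\overline R_i=0=\Ho^nR_i$, the long exact sequence gives $\Ho^nX_i=0$. It also shows that the connecting map $V^n(R_i)=\Ho^n\overline R_i\to\Ho^{n+1}X_i$ is injective. Put $Z=A\sh n$. Then $\Hom(Z,X_i)=\Ho^nX_i=0$, and $\Hom(X_i,Z)=0$ for degree reasons.

Place $Z$ at the source of $Q_t$ and the $X_i$ at the sinks. Choose a generator $v_i$ of $R_i$ of degree $n$, and let $\xi_i\colon Z\to X_i$ send the generator to $\partial v_i\in X_i\m$. This is a cocycle of degree one and not a boundary. There are no composable arrows, so we have a realisation.
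\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $\Lambda$ have $r\geq1$ generators. If $DA$ is compact, then $A$ is Gorenstein by Lemma~\ref{lem:PD}, and Proposition~\ref{prop:gor} gives a realisation $(B_i,\xi_\alpha)$ of $Q=Q'$. Otherwise Proposition~\ref{prop:nongor} gives one of $Q=Q_{r+3}$. Let $F$ be the composite
\[
\md\Lambda\longrightarrow\rep Q\overset{\Phi}{\longrightarrow}\D^c(A)
\]
of the functors in Lemmas~\ref{lem:quiver} and~\ref{lem:Phi}. It is fully faithful, so it preserves indecomposability and non-isomorphism. For $M\neq0$ we have
\[
\bt FM=\min_i\bt B_i,\qquad\tp FM=\max_i\tp B_i ,
\]
and these numbers do not depend on $M$. By Theorem~\ref{thm:shape}, the images of non-isomorphic indecomposable modules lie in different components.

(2) Apply (1) to the path algebra of the quiver with two vertices and $N+1$ parallel arrows. Its indecomposable representations of dimension vector $(1,1)$ are pairwise orthogonal bricks, and they are parametrised by $\mathbb P^N(k)$.

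(3) A compact minimal module is determined by finitely many degrees and a finite matrix over the finite dimensional algebra $A$. So there are at most $\max(|k|,\aleph_0)$ components. For the lower bound, apply (1) to $\Lambda=k[s]$ and the modules $k[s]/(s-\lambda)^j$ with $\lambda\in k$ and $j\geq1$.
\end{proof}

\begin{rem}
The formulas defining $F$ also make sense for the regular module $\Lambda$. They give a dg bimodule $T$ that is finitely generated and free as a graded module over $\Lambda^\op\otimes A$, and $FM=M\otimes_\Lambda T$. Thus $F$ sends short exact sequences to triangles, and it sends algebraic families of modules to algebraic families of minimal dg modules. In particular, all members of a family in (2) have generators in the same degrees.
\end{rem}

\subsection{An example}

\begin{exm}\label{exm:CP2}
Let $A=k[x]/(x^3)$ with $\deg x=2$, the cohomology algebra of $\mathbb CP^2$. This is the test case proposed after \cite[Conjecture~6.1]{S}. Here $z=x^2$, $a=1$ and $b=3$.

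For $\lambda\in k$, take the representation of $Q'$ with $k$ at the vertices $1,\dots,4$ and $0$ at the vertex $5$, with $\lambda$ on the arrow $4\to2$ and $1$ on the other three arrows between non-zero spaces. Its image $M_\lambda$ under $\Phi$ has twelve generators, which we index by their degrees. The generators $\alpha_{-4}$ and $\beta_{-7}$ are cocycles, and
\begin{align*}
\partial\alpha_{-3}&=\alpha_{-4}x, & \partial\alpha_0&=\alpha_{-3}x^2,\\
\partial\beta_{-6}&=\beta_{-7}x, & \partial\beta_{-3}&=\beta_{-6}x^2, & \partial\beta_0&=\beta_{-3}x^2,\\
\partial\gamma_3&=(\alpha_0+\beta_0)x^2, & \partial\gamma_4&=\gamma_3x,\\
\partial\delta_3&=(\alpha_0+\lambda\beta_0)x^2, & \partial\delta_6&=\delta_3x^2, & \partial\delta_7&=\delta_6x .
\end{align*}
By Lemma~\ref{lem:Phi} the $M_\lambda$ are pairwise orthogonal bricks. By Theorem~\ref{thm:shape} they lie in different components.

Schmidt's conjecture asserts that only finitely many indecomposables have a given number of generators, and hence that there are only countably many components. The first assertion fails over every infinite field, even if objects are counted up to shift. The second fails over every uncountable field.
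\end{exm}

\section{The hypotheses and some open questions}

\subsection{The hypotheses are needed}
The bound $\dim\Ho^*A\geq3$ is sharp. If $\dim\Ho^*A=1$, every indecomposable compact object is a shift of $A$. If $\dim\Ho^*A=2$, every such object is a shift of $A$ or of an iterated cone $S(z,\dots,z)$ \cite[Section~6.3]{S}, and these are bricks \cite[Proposition~4.6]{S}. So $k[s]/(s^2)$ is never an endomorphism algebra in these cases. Thus $\D^c(A)$ is strictly wild \emph{if and only if} $\dim\Ho^*A\geq3$.

Finite type cannot be omitted. For $A=k[x]$ with $\deg x=2$, the indecomposable compact objects are the shifts of $A$ and of the modules $A/(x^j)$, and all of them are bricks.

Simple connectivity cannot be omitted either. Let $A$ be the cohomology algebra of $S^1\vee S^1$, which has dimension three. A compact object is given by a finite dimensional graded vector space with a nilpotent action of the free algebra on two generators of degree zero. A nilpotent module of dimension greater than one has a non-zero nilpotent endomorphism. So the only bricks are the shifts of $A$, and $\D^c(A)$ is not strictly wild.

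\subsection{Questions}
Theorem~\ref{thm:shape} does not say which full subquivers of $\mathbb ZA_\infty$ occur for a given algebra that is not Gorenstein. Are they always of the four shapes found for regular components in \cite{BLP}?

For algebras of finite type with $\Ho^0A=k$ and $\Ho^1A\neq0$, one may ask whether $\dim\Ho^*A\geq3$ still implies wildness in the weaker sense that does not require full functors. It would also be interesting to know which simply connected algebras with infinite dimensional cohomology are tame.

\begin{thebibliography}{99}

\bibitem{BLP}
{\sc Bautista, R., Liu, S., and Paquette, C.}
Representation theory of strongly locally finite quivers.
{\em Proc. Lond. Math. Soc. 106} (2013), 97--162.

\bibitem{BDF}
{\sc Bekkert, V., Drozd, Yu., and Futorny, V.}
Derived tame local and two-point algebras.
{\em J. Algebra 322} (2009), 2433--2448.

\bibitem{B}
{\sc Bonfert, L.}
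Weight structures and t-structures on the triangulated category generated by a $\mathbb P$-object.
arXiv:2610.21859, 2026.

\bibitem{GM}
{\sc Giraldo, H., and Merklen, H.}
Irreducible morphisms of categories of complexes.
{\em J. Algebra 321} (2009), 2716--2736.

\bibitem{H}
{\sc Happel, D.}
{\em Triangulated categories in the representation theory of finite-dimensional algebras}.
London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem{HKR}
{\sc Happel, D., Keller, B., and Reiten, I.}
Bounded derived categories and repetitive algebras.
{\em J. Algebra 319} (2008), 1611--1635.

\bibitem{J1}
{\sc J\o rgensen, P.}
Auslander-Reiten theory over topological spaces.
{\em Comment. Math. Helv. 79} (2004), 160--182.

\bibitem{J2}
{\sc J\o rgensen, P.}
The Auslander-Reiten quiver of a Poincar\'e duality space.
{\em Algebr. Represent. Theory 9} (2006), 323--336.

\bibitem{J3}
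{\sc J\o rgensen, P.}
Calabi-Yau categories and Poincar\'e duality spaces.
In {\em Trends in representation theory of algebras and related topics}, Eur. Math. Soc., 2008. arXiv:0801.2052.

\bibitem{R}
{\sc Ringel, C.~M.}
Representations of $K$-species and bimodules.
{\em J. Algebra 41} (1976), 269--302.

\bibitem{S}
{\sc Schmidt, K.}
{\em Auslander-Reiten theory for simply connected differential graded algebras}.
Dissertation, Universit\"at Paderborn, 2007. arXiv:0801.0651.

\bibitem{Y}
{\sc Yang, D.}
The derived category of an algebra with radical square zero.
arXiv:1612.05750, 2016.

\end{thebibliography}

\end{document}
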